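\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\op}{\mathrm{op}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\RSS}{\mathrm{RSS}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Archetype and biarchetype analysis under noise:\\ sharp conditions and rates for recovering the extremes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Archetype analysis (AA) and its two-mode extension, biarchetype analysis (biAA), are meant to reveal the pure types behind a data matrix. We determine when their least squares criteria do so if every entry of an $n\times m$ matrix carries Gaussian noise of size $\sigma$. With no penalty and no denoising, AA is consistent if and only if $\sigma^2\{1/n+\log(e+n/m)/m\}\to0$. When pure observations form a fixed fraction of the sample, the square root of this quantity is the exact rate, and it is minimax optimal for $m\gtrsim n$. For Dirichlet-like mixtures we find the exact error exponent. It has three phases and is not monotone in the number of features. BiAA behaves very differently. Its worst minimizer has error of order $\sigma\sqrt{\log(nm)}$, and at a fixed noise level its criterion reduces to an unconstrained low-rank fit. Bounding the weights repairs it: the resulting rate is minimax up to logarithms and can be reached in polynomial time.
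\end{abstract}

\section{Introduction}

Archetype analysis (AA) \cite{CB} is a standard alternative to clustering for data that vary continuously. Each observation is described as a mixture of a few extreme profiles, the archetypes, and each archetype is a mixture of observations. In fields from evolutionary biology to remote sensing \cite{Survey}, the fitted profiles are read as the pure types that generated the data. Biarchetype analysis (biAA) \cite{AEG} applies the idea to rows and columns at once. Its authors report a simulation in which the simultaneous fit recovers the true biarchetypes, while two separate runs of AA do not.

However, measurements are noisy, and noise creates extremes of its own. The survey \cite{Survey} counts among the main challenges of AA the lack of a guarantee that the pure types are identified, and the choice of their number.

The closest theory is that of Osting, Wang, Xu and Zosso \cite{Osting}, who work in a fixed dimension. For bounded data, they show that the archetypes converge to those of the sampling distribution. For unbounded data, such as Gaussian data, they point out that AA has no limiting problem, and they add a penalty. Javadi and Montanari \cite{JM} prove stability of a regularized variant when the noise in every row is small compared with the polytope of archetypes. Guarantees for separable nonnegative matrix factorization make the same requirement \cite{AGKM,GV}. It fails when all entries have noise comparable to the signal. For that situation, special algorithms based on projection and averaging have been designed \cite{BK,BKK,Jin}. To our knowledge, no previous work tells whether the criterion of \cite{CB}, or that of \cite{AEG}, recovers the true extremes there.

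Our contributions answer both questions. First, we show that noise in many features regularizes AA, which implicitly minimizes squared bias plus variance (Theorem \ref{t1}). Second, we give a necessary and sufficient condition for its consistency, justify the elbow criterion, and find exact rates (Theorems \ref{t2} and \ref{t3}). Third, we show that the simultaneous fit loses this regularization, so that biAA does not determine the biarchetypes at any fixed noise level (Theorem \ref{t4}). Finally, we give nearly optimal estimators of the biarchetypes (Theorem \ref{t5} and Proposition \ref{p1}). The mechanism behind Theorem \ref{t1} is related to the self-regularization of nonnegative least squares \cite{SH} and to the quotient property of random matrices \cite{Woj}.

The paper is organized as follows. The methods and models are set out in Sec.~\ref{s2}. AA is analyzed in Sec.~\ref{s3} and biAA in Sec.~\ref{s4}. Conclusions are given in Sec.~\ref{s5}, and all proofs are in the Appendices.

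\section{Background}\label{s2}

Let $X=M+E$ be an $n\times m$ data matrix with signal $M$ and noise $E$. A single subscript denotes a row. We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\|\cdot\|_{\op}$ for the spectral norm and $\|\cdot\|_\infty$ for the largest absolute entry. Distances between profiles $y\in\R^m$ are measured per feature, by $|y|=\|y\|/\sqrt m$.

\subsection{Archetype analysis}

AA minimizes $\RSS=\|X-\alpha\beta X\|^2$ over row-stochastic matrices $\alpha_{n\times k}$ and $\beta_{k\times n}$. The archetypes are the rows $\beta_gX$.

In the {\bf archetype model}, $M=\alpha^\circ Y^\circ$, where $\alpha^\circ$ is row-stochastic and $Y^\circ$ has $k\ge2$ deterministic rows $y_1,\dots,y_k$. In the norm $|\cdot|$, these rows have diameter at most $D$, and each is at distance at least $\Delta>0$ from the convex hull of the others. They need not be affinely independent. Row $i$ is \emph{$h$-pure of type $g$} if $\alpha^\circ_{ig}\ge1-h$, and \emph{pure} if $h=0$. The model is \emph{$\pi$-rich} if every type has at least $\pi n$ pure rows.

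The error $\err(\beta)$ is $\max_g|\beta_gX-y_g|$, minimized over relabelings. Let $e_{\rm AA}$ be the largest error of a global minimizer.

\subsection{Biarchetype analysis}

BiAA minimizes $\|X-\alpha Z\gamma\|^2$ with $Z=\beta X\theta$, where $\theta_{m\times c}$ and $\gamma_{c\times m}$ are column-stochastic. We call the $k\times c$ matrix of biarchetypes $Z$ the \emph{core}.

In the {\bf biarchetype model}, $M=\alpha^\circ Z^\circ\gamma^\circ$ with $k,c\ge2$ and $Z^\circ$ fixed. No row of $Z^\circ$ is in the convex hull of the other rows, and likewise for columns. Every row type has at least $\pi n$ pure rows, and every column type has at least $\pi m$ pure columns. Both $X$ and $X^\top$ then follow $\pi$-rich archetype models, with $\Delta$ and $D$ depending only on $Z^\circ$ and $\pi$.

The error $\err(Z)$ is $\|Z-Z^\circ\|_\infty$, minimized over relabelings of rows and columns. Let $e_{\rm bi}$ be the largest error of a global minimizer.

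\subsection{Noise}

We use two conditions on the law of $E$ given $M$.
\begin{itemize}
\item[(S)] The entries are independent, with $\mathbb E\,e^{tE_{ij}}\le e^{t^2\sigma^2/2}$ for all $t$ and $\operatorname{Var}E_{ij}\ge\sigma^2/K$.
\item[(G)] The entries are independent $N(0,\sigma^2)$ variables.
\end{itemize}
Condition (S) includes (G), and binary data with means bounded away from 0 and 1. Unless it is said to be fixed, $\sigma>0$ may vary with $n$ and $m$. Put
\[
L=\log(e+n/m),\qquad \psi=\sigma\sqrt{\frac1n+\frac Lm}.
\]
Constants $C$, and those hidden in $\lesssim$ and $\asymp$, depend only on the fixed parameters of the model.

\section{Recovery of archetypes}\label{s3}

\subsection{What the criterion minimizes}

Define
\[
\ell(\alpha,\beta)^2=\frac{\|M-\alpha\beta M\|^2+\|\alpha\beta E\|^2}{nm}.
\]
The first term is the RSS that the weights would have on the clean data. The second is the noise that they let through. Neither is observable. The following result needs no archetype model.

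\begin{theorem}\label{t1}
Assume (S), and let the rows of $M$ lie in an affine subspace of dimension $d$. Let $k\ge1$ and $0<\eta\le1$. With probability at least $1-C/n$, every pair $(\hat\alpha,\hat\beta)$ whose RSS is within $nm\xi^2$ of the minimum, $\xi\ge0$, satisfies
\[
\ell(\hat\alpha,\hat\beta)\le(1+\eta)\min_{\alpha,\beta}\ell(\alpha,\beta)+C\xi+C\sigma\sqrt{\frac kn+\frac{k+d+\log(e+n/(\eta^2m))}{m}}.
\]
Here $C$ depends only on $K$.
\end{theorem}

In simple words, an archetype could gain by selecting a few rows whose noise points outwards. It would then inherit their noise in all the other directions, and this costs more than it gains.

\subsection{Consistency and the number of archetypes}

\begin{theorem}\label{t2}
Assume the archetype model and (G). Let $n\to\infty$, with $m$ and $\sigma$ arbitrary sequences.
\begin{itemize}
\item[(a)] Let the rows of $\alpha^\circ$ be drawn independently from any fixed law whose support contains the $k$ unit vectors. Then $e_{\rm AA}\to0$ in probability if and only if $\psi\to0$.
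\item[(b)] If the model is $\pi$-rich and $\psi\to0$, then $e_{\rm AA}/\psi$ and $\psi/e_{\rm AA}$ are both bounded in probability. If also $n=O(m)$, no estimator has an error of smaller order uniformly over the rigid motions of $Y^\circ$.
\item[(c)] In either setting, let $\psi\to0$ and let $\RSS_j$ be the minimum with $j$ archetypes. Then $(\RSS_j-\|E\|^2)/(nm)$ tends to zero in probability for every fixed $j\ge k$. For $j<k$ it exceeds a positive constant with probability tending to one.
\end{itemize}
The upper bounds on $e_{\rm AA}$, and part (c), also hold under (S).
\end{theorem}

For fixed $\sigma$, AA is therefore consistent exactly when $m/\log n\to\infty$. Part (c) says that the elbow of the RSS curve is at the true $k$. This holds even if $k$ exceeds the rank of the signal.

\subsection{Location of the archetypes for continuous mixtures}

If no observation is pure, an archetype must average rows that are only nearly pure. This changes the rate.

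\begin{theorem}\label{t3}
Assume the archetype model and (G), with $\sigma$ fixed. Suppose that every $y_g$ is at distance at least $\Delta$ from the affine hull of the others. Let the rows of $\alpha^\circ$ be drawn independently from a fixed law whose density with respect to Dirichlet$(a,\dots,a)$ lies between two positive constants. Let $m=n^{\kappa+o(1)}$ with $\kappa>0$, and put
\[
v=a(k-1),\qquad \kappa_0=\frac2{2+v},\qquad \kappa_1=\frac{2+a}{2+ak},\qquad
\rho(\kappa)=\begin{cases}\kappa/2,&\kappa\le\kappa_0,\\ (1-\kappa)/v,&\kappa_0\le\kappa\le\kappa_1,\\ 1/(2+ak),&\kappa\ge\kappa_1.\end{cases}
\]
If $\kappa\ne\kappa_0$, then for every $\varepsilon>0$, with probability tending to one, every minimizer satisfies
\[
n^{-\rho(\kappa)-\varepsilon}\le\err(\hat\beta)\le n^{-\rho(\kappa)+\varepsilon}.
\]
The upper bound also holds for $\kappa=\kappa_0$.
\end{theorem}

The proof shows a different cause of the error in each case.

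{\bf Case I: $\kappa<\kappa_0$.} Noise swells the convex hull of the data beyond the true polytope, and an archetype moves out to its boundary.

{\bf Case II: $\kappa_0<\kappa<\kappa_1$.} An archetype averages about $m$ rows to cancel the noise. The $m$ purest rows extend to distance $(m/n)^{1/v}$ from the vertex, so the archetype is pulled inwards.

{\bf Case III: $\kappa\ge\kappa_1$.} A shrinkage $h$ gives squared bias $h^{2+a}$ and variance $1/(nh^v)$. The archetypes are pulled inwards until the two balance.

\begin{example}
Let the clean data be uniform on a triangle, so $k=3$ and $a=1$. The exponent rises to $1/4$ as $m$ grows to $n^{1/2}$. It then falls to $1/5$ at $m=n^{3/5}$ and stays there. Thus more features can make AA worse by a power of $n$, although the signal per feature is unchanged. For a uniform simplex with $k$ vertices and $m\ge n$, the error is $n^{-1/(k+2)+o(1)}$.
\end{example}

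\section{Recovery of biarchetypes and discussion}\label{s4}

\subsection{Location of biarchetypes}

In biAA, a selected row contributes only $c$ numbers to the core. The rest of its noise is discarded by $\theta$, so the regularization in Theorem \ref{t1} is lost.

\begin{theorem}\label{t4}
Assume the biarchetype model and (G), and let $n,m\to\infty$.
\begin{itemize}
\item[(a)] With probability tending to one, $e_{\rm bi}\asymp\sigma\sqrt{\log(nm)}$.
\item[(b)] Suppose also that $\sigma$ is fixed, $Z^\circ$ has full rank and $\log(n\vee m)\le n\wedge m$. Choose, independently of $E$, any $c$ columns $J$ and any set of rows $I$ with $|I|\to\infty$. Let $\mathcal F$ consist of all matrices whose rows lie in an affine subspace of dimension at most $k-1$ and whose columns lie in one of dimension at most $c-1$.

With probability tending to one, the minimum RSS of biAA equals $\min_{F\in\mathcal F}\|X-F\|^2$, and it is attained with $\theta$ selecting the columns $J$ and $\beta$ supported on $I$. The same minimum is reached with only $\min(k,c+1)$ row archetypes and $\min(c,k+1)$ column archetypes.
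\end{itemize}
\end{theorem}

So any $c$ features, named in advance, are the archetypal features of some global optimum. For $k>c$, the minimum in (b) is simply the residual of principal component analysis of the columns with $c-1$ components. For $k\ge c+2$, the RSS surface is flat from $c+1$ to $k$, so its elbow cannot reveal $k$. Theorem \ref{t4} does not say that every minimizer is far from $Z^\circ$. It says that the criterion cannot rule out those that are.

\begin{example}
Let $X$ be the adjacency matrix of a bipartite network, and let $Z^\circ$ have rows $(0.6,0.4)$ and $(0.4,0.6)$. As soon as $X$ contains a $2\times2$ identity submatrix, the core $I_2$ is feasible. It reproduces the true mean, since $M=(\alpha^\circ Z^\circ)I_2\gamma^\circ$. Four entries of $X$ thus suffice to present two weak communities as perfectly separated ones.
\end{example}

\subsection{Simultaneous versus separate analysis}

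We consider two alternatives. \emph{Capped biAA} minimizes the biAA criterion subject to $\beta_{gl}\le1/(\pi n)$ and $\theta_{rh}\le1/(\pi m)$. The \emph{ensemble} of \cite{AEG} runs AA on $X$ and on $X^\top$, and combines the two sets of weights into $\hat\beta X\hat\theta$. Put
\[
\delta_*=\frac{\sigma}{\sqrt{n\wedge m}},\qquad \psi_*=\delta_*\sqrt{\log\Big(e+\frac{n\vee m}{n\wedge m}\Big)}.
\]

\begin{theorem}\label{t5}
Assume the biarchetype model, and let $n,m\to\infty$.
\begin{itemize}
\item[(a)] Under (S), with probability tending to one, every minimizer of capped biAA has error $\lesssim\delta_*$.
\item[(b)] Under (S), if $\psi_*\to0$, then with probability tending to one every ensemble solution has error $\lesssim\psi_*$.
\item[(c)] Under (G), let $\delta_*\to0$ and $\pi\le1/(4\max(k,c))$. For every estimator there is a biarchetype model, with core tending to $Z^\circ$, in which its error is $\gtrsim\delta_*/\log^2(nm)$ with probability at least $1/2-o(1)$.
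\end{itemize}
\end{theorem}

For a square matrix with fixed $\sigma$, the ensemble has error $O(n^{-1/2})$, while $e_{\rm bi}$ grows like $\sqrt{\log n}$. This reverses the ranking in the ablation study of \cite{AEG}, whose data have no additive noise.

\subsection{Algorithm}

In the $\pi$-rich case, a global minimizer is not needed. The following procedure is a version of subset smoothing \cite{BK,BKK}. It takes as input $k$, $\pi$ and the ratio $\Delta/D$.
\begin{enumerate}
\item Center the rows of $X$, and let $T$ be the span of the $k-1$ leading right singular vectors.
\item Take a Euclidean $\Delta/(4D)$-net of the unit ball of $T$. For each $u$ in the net, form the weight vector that is uniform on the $\lceil\pi n\rceil$ rows with the largest $\langle X_i,u\rangle$.
\item Among all $k$-tuples $\beta$ of these vectors, each with its best $\alpha$, return one with the smallest RSS.
\end{enumerate}
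For fixed parameters, the net has constant size and the running time is polynomial.

\begin{proposition}\label{p1}
Assume a $\pi$-rich archetype model and (S), with $n\to\infty$ and $\delta_*\to0$. With probability tending to one, the output has error $\lesssim\delta_*$ and its RSS is within $C\sigma^2(n+m)$ of the minimum. If $\psi\to0$, every pair with a smaller RSS has error $\lesssim\psi$. In the biarchetype model with $n,m\to\infty$, the weights obtained from $X$ and $X^\top$ give $\err(\beta X\theta)\lesssim\delta_*$.
\end{proposition}

In particular, every iterate of any descent method for AA started from this output achieves the rate of Theorem \ref{t2}(b).

\section{Conclusion}\label{s5}

We have determined when AA and biAA recover the extremes of a noisy matrix. AA does so under a mild, sharp condition, at a rate that depends on how many observations are nearly pure. BiAA needs $\sigma^2\log(nm)\to0$, unless its weights are forced to be spread out.

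Several questions remain for future work. We have not found the error at $\kappa=\kappa_0$, where the inward and outward biases may cancel, and Theorem \ref{t5} leaves a logarithmic gap. Except in Theorem \ref{t1}, the number of archetypes is fixed. The noise entries are independent throughout. Finally, Theorem \ref{t3} concerns global minimizers, and we do not know whether alternating minimization finds them.

\appendix

\section{Auxiliary results}

We abbreviate ``with probability tending to one'' to w.h.p. For every $F$,
\begin{equation}\label{id}
\|X-F\|^2-\|E\|^2=\|M-F\|^2+2\langle E,M-F\rangle,
\end{equation}
and $|\langle E,G\rangle|\le\sqrt{\operatorname{rank}G}\,\|E\|_{\op}\|G\|$ for every $G$.

Let $F$ and $\hat F$ have rank at most $r$, with $\|X-\hat F\|^2\le\|X-F\|^2+z^2$ and $z\ge0$. Put $x=\|M-\hat F\|$, $y=\|M-F\|$ and $\tau=\sqrt{2r}\|E\|_{\op}$. Then $x^2\le y^2+2\tau(x+y)+z^2$. Completing the squares gives
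\begin{equation}\label{ls}
\|M-\hat F\|\le\|M-F\|+2\sqrt{2r}\,\|E\|_{\op}+z.
\end{equation}

\begin{lemma}\label{noise}
Assume (S). Let $\Pi$ be the projector onto a fixed $d$-dimensional subspace, let $0<\eta\le1$, and put $L_\eta=\log(e+n/(\eta^2m))$. With probability at least $1-C/n$, for all probability vectors $p\in\R^n$:
\begin{itemize}
\item[(i)] $\|E\|_{\op}\le C\sigma(\sqrt n+\sqrt m)$;
\item[(ii)] $\sigma\sqrt m\,\|p\|\le C(\|pE\|+\sigma\sqrt L)$;
\item[(iii)] $\|pE\Pi\|\le\eta\|pE\|+C\sigma\sqrt{d+L_\eta}$.
\end{itemize}
Here $C$ depends only on $K$.
\end{lemma}

\noindent{\it Proof.} Take $\sigma=1$. We use two standard facts, which follow from a net argument and from Bernstein's inequality \cite[Sec.~4.4 and 2.8]{Ver}.
\begin{itemize}
\item[(F1)] For a fixed set $S$ of $q$ rows, $\|E_S\Pi\|_{\op}\le C(\sqrt q+\sqrt d+x)$ with probability at least $1-e^{-x^2}$. This includes $\Pi=I$ with $d=m$, and gives (i).
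\item[(F2)] For a fixed unit vector $p$, $\|pE\|^2\ge m/(2K)$ with probability at least $1-e^{-m/C}$.
\end{itemize}

Let $f(q)=q\log(en/q)$, so that $\binom nq\le e^{f(q)}$. For $t>0$, let $q$ be the largest integer in $[0,n]$ with $f(q)\le t$. We use $\log x\le x/2$ in each of two cases.

If $q=0$, then $t<\log(en)=\log(en/t)+\log t$, whence
\begin{equation}\label{q0}
t<\log(en)\le C\log(e+n/t).
\end{equation}
If $1\le q<n$ and $x=\log(en/q)$, then $t<f(q+1)\le2qx$. So $x\le\log(2en/t)+\log x$, and $t/q\le2x\le C\log(e+n/t)$.

For $q\ge1$, split $p$ as in \cite{CRT} into blocks $p^{(0)},p^{(1)},\dots$ of $q$ entries, in decreasing order. Then $\sum_{j\ge1}\|p^{(j)}\|\le1/\sqrt q$, and the sum is empty if $q=n$. Therefore
\begin{equation}\label{tail}
\sqrt t\sum_{j\ge1}\|p^{(j)}\|\le C\sqrt{\log(e+n/t)}.
\end{equation}
Also $t\ge\log(en)$ when $q\ge1$, so failure probabilities of $e^{-t}$ are acceptable.

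For (ii), take $t=m/C_1$ with $C_1$ large. If $q=0$, then $m\le CL$ by \eqref{q0}, and (ii) is trivial. Otherwise, by (F1) and a union bound, all submatrices with $q$ rows have spectral norm at most $C\sqrt m$. Apply (F2) to nets of small constant mesh in the $q$-sparse unit vectors. These nets have at most $e^{Ct}$ points in total. For large $C_1$ we obtain $\|p'E\|\ge\sqrt m\|p'\|/C$ for all $q$-sparse $p'$. Both bounds fail with probability at most $e^{-t}$. Hence
\[
\|pE\|\ge\sqrt m\|p\|/C-C\sqrt m\sum_{j\ge1}\|p^{(j)}\|,
\]
and \eqref{tail} gives (ii).

For (iii), take $t=\eta^2m/C_2$. If $q=0$ or $d>t$, then $\log(en)\le C(d+L_\eta)$. In that case (F1) gives $\|pE\Pi\|\le\max_i\|E_i\Pi\|\le C\sqrt{d+\log(en)}$, which suffices. Otherwise, all submatrices of $E\Pi$ with $q$ rows have spectral norm at most $C\sqrt t$. So
\[
\|pE\Pi\|\le C\sqrt t\,\|p\|+C\sqrt{\log(e+n/t)}.
\]
Insert (ii), and take $C_2$ so large that the coefficient of $\|pE\|$ is at most $\eta$. \hfill$\square$

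\begin{lemma}\label{ident}
In the archetype model, let every type have at least $\pi n$ rows that are $h$-pure. Let $(\alpha,\beta)$ use $k'\le k$ archetypes, put $\ell=\ell(\alpha,\beta)$, and suppose that $\delta=(hD+\ell/\sqrt\pi)/\Delta\le1/8$. Then $k'=k$. After relabeling, $B=\beta\alpha^\circ$ satisfies
\[
B_{gg}\ge1-\delta,\qquad|\beta_gE|\le2\ell/\sqrt\pi\qquad\text{for all }g.
\]
In particular, $\err(\beta)\le D\delta+2\ell/\sqrt\pi$.
\end{lemma}

\noindent{\it Proof.} Every probability vector $w$ satisfies $(1-w_g)\Delta\le|y_g-wY^\circ|\le(1-w_g)D$. For each $g$, some $h$-pure row $i$ of type $g$ has
\[
|M_i-\alpha_i\beta M|^2+|\alpha_i\beta E|^2\le\ell^2/\pi.
\]
Let $A_g$ be the corresponding $\alpha_i$. Then $(AB)_{gg}\ge1-\delta$, so $B_{jg}\ge1-\delta$ for some $j=j(g)$. These indices are distinct. Hence $k'=k$, and we may take $j(g)=g$.

Now $1-\delta\le A_{gg}+(1-A_{gg})\delta$, which gives $A_{gg}\ge3/4$. For the $g$ that maximizes $|\beta_gE|$, it follows that $\ell/\sqrt\pi\ge|A_g\beta E|\ge|\beta_gE|/2$. \hfill$\square$

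\medskip
Part (i) of the next lemma is a version of Gluskin's inradius bound \cite{Glu}. Part (ii) is a variant of the boundary theorem of \cite{CB}.

\begin{lemma}\label{ball}
Let $\mathcal K$ be the convex hull of the rows of $X$.
\begin{itemize}
\item[(i)] Assume the archetype model and (G). Let every type have at least $N\ge Cm$ rows that are $t$-pure, with $N\to\infty$. Put $R=\frac\sigma2\sqrt{\log(N/m)/m}$. W.h.p., $\mathcal K$ contains the $|\cdot|$-ball of radius $R-Dt$ about each $y_g$. It also contains the ball of radius $R$ about $wY^\circ$, for every probability vector $w$ with all entries at least $t$.
\item[(ii)] If $k\ge2$ and $\mathcal K$ has nonempty interior, every minimizer of AA has an archetype on the boundary of $\mathcal K$.
\end{itemize}
\end{lemma}

\noindent{\it Proof.} (i) We use the $\epsilon$-net theorem \cite{BEHW}. For a class of VC dimension $q$, a sample of size
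\[
N\ge\max\Big\{\frac4\epsilon\log_2\frac2p,\ \frac{8q}\epsilon\log_2\frac{13}\epsilon\Big\}
\]
meets every set of measure greater than $\epsilon$, with probability at least $1-p$. Apply it to halfspaces, with $q=m+1$ and $\epsilon=\sqrt{m/N}$. A halfspace at Euclidean distance $R\sqrt m$ from the origin has $N(0,\sigma^2I)$ measure at least $(m/N)^{1/4}/4>\epsilon$. So w.h.p., for every unit $u$ and every $g$, some $t$-pure row of type $g$ has $\langle u,E_i\rangle\ge R\sqrt m$.

Comparing support functions gives the first claim. For the second, take $g$ to maximize $f_g=\langle u,y_g\rangle$. Every $t$-pure row of this type has
\[
\langle u,M_i\rangle\ge f_{\max}-t(f_{\max}-f_{\min})\ge\langle u,wY^\circ\rangle.
\]

(ii) Suppose all archetypes are interior. If they coincide, replacing one by a different data point lowers the RSS. Otherwise, the projection of $\mathcal K$ onto their affine hull contains a relative neighborhood of their convex hull. So some data point projects outside that convex hull. A small dilation of the archetypes about their centroid is feasible. It lowers the residual of that point and increases no other. \hfill$\square$

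\begin{lemma}\label{rigid}
Let $Z=Z^\circ$ be as in the biarchetype model. For every row-stochastic $Q_{k\times k}$ and column-stochastic $R_{c\times c}$, there are permutation matrices $P_1,P_2$ with
\[
\|Q-P_1\|+\|R-P_2\|\le C\|Z-QZR\|.
\]
\end{lemma}

\noindent{\it Proof.} First let $Z=QZR$. The closure of the powers of $(Q,R)$ is a compact semigroup. It therefore contains an idempotent $(Q_*,R_*)=\lim_j(Q^{n_j},R^{n_j})$, with $n_j\ge1$. From $Z=Q_*ZR_*$ we get $Q_*Z=Z$. No row of $Z$ is a mixture of the others, so $Q_*=I$. A limit point of $Q^{n_j-1}$ is then a stochastic inverse of $Q$, so $Q$ is a permutation matrix. The same holds for $R$.

Now suppose the inequality fails along a sequence $(Q_j,R_j)$ for constants tending to infinity. By the first part, a subsequence converges to permutation matrices with $P_1ZP_2=Z$. Replacing $(Q_j,R_j)$ by $(P_1^{-1}Q_j,R_jP_2^{-1})$, we may assume that the limit is $(I,I)$.

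Write $Q_j=I+t_jS_j$ and $R_j=I+t_jT_j$, where $\|S_j\|+\|T_j\|=1$ and $t_j\to0$. Since $\|Z-Q_jZR_j\|=o(t_j)$, a limit point $(S,T)\ne(0,0)$ satisfies $SZ+ZT=0$. Hence $e^{tS}Ze^{tT}=Z$ for all $t\ge0$. The off-diagonal entries of $S$ and $T$ are nonnegative, the rows of $S$ sum to zero, and so do the columns of $T$. Thus $e^{tS}$ and $e^{tT}$ are stochastic. By the first part they are permutation matrices, and by continuity they are identities. So $S=T=0$, a contradiction. \hfill$\square$

\section{Proof of Theorems \ref{t1} and \ref{t2}}

\noindent Proof of {\it Theorem \ref{t1}}.

Let $\Pi$ project onto the direction space of the affine subspace containing the rows of $M$, and put $P=\alpha\beta$. The rows of $P$ are probability vectors, so $M-PM=(M-PM)\Pi$. Hence
\[
\|M-PX\|^2=nm\,\ell^2-2\langle M-PM,PE\Pi\rangle.
\]
Apply Lemma \ref{noise}(iii), with $\eta/2$, to each row of $P$. With $r=C\sigma\sqrt{(d+L_\eta)/m}$, this gives $\|PE\Pi\|\le\frac\eta2\|PE\|+r\sqrt{nm}$. Therefore, for all $(\alpha,\beta)$ at once,
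\begin{equation}\label{cancel}
\Big|\frac{\|M-PX\|^2}{nm}-\ell^2\Big|\le\frac\eta2\ell^2+2r\ell.
\end{equation}
Solving these quadratic inequalities yields
\[
\sqrt{1-\eta/2}\;\ell-Cr\le\frac{\|M-PX\|}{\sqrt{nm}}\le\sqrt{1+\eta/2}\;\ell+r.
\]
Use the left inequality for $(\hat\alpha,\hat\beta)$ and the right one for a minimizer of $\ell$. Connect them by \eqref{ls} and Lemma \ref{noise}(i). Since $(1+\eta/2)/(1-\eta/2)\le(1+\eta)^2$, the result follows. \hfill$\square$

\bigskip
\noindent Proof of {\it Theorem \ref{t2}}. We condition on $\alpha^\circ$ where it is random.

{\bf Upper bounds.} Suppose every type has at least $\pi n$ rows that are $h$-pure. Take $\alpha=\alpha^\circ$, and let $\beta_g$ be uniform on the $h$-pure rows of type $g$. Then $|\beta_gE|\le\|E\|_{\op}/\sqrt{\pi nm}$. By Theorem \ref{t1} with $\eta=1$ and $d\le k-1$, every minimizer has
\[
\hat\ell:=\ell(\hat\alpha,\hat\beta)\lesssim hD+\psi/\sqrt\pi.
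\]
In (b), take $h=0$ and apply Lemma \ref{ident}.

In (a), for each fixed $h>0$ the assumption holds w.h.p.\ with some $\pi(h)>0$. So $\psi\to0$ implies $\hat\ell\to0$ in probability. Lemma \ref{ident}, with $h$ arbitrarily small, then gives $e_{\rm AA}\to0$.

{\bf Lower bounds.} By passing to subsequences, we may assume that $n/m\to\infty$ or that $n=O(m)$.

If $n/m\to\infty$, then $\psi\asymp\sigma\sqrt{\log(n/m)/m}$. Lemma \ref{ball} shows that, for each fixed $h$, w.h.p.\ every minimizer has error at least $\psi/C-Dh$. Here $C$ does not depend on $h$, since $\log(\pi(h)n/m)\sim\log(n/m)$. In (b), take $h=0$. In (a), if $\psi$ is bounded away from zero, take $h$ small.

If $n=O(m)$, then $\psi\asymp\sigma/\sqrt n$ and $m\to\infty$. Let $V$ be the direction space of the affine hull of the $y_g$, with dimension $d\le m/2$. Let $u_0$ be the unit vector along $y_2-y_1$, and put
\[
r=\min\{\sigma/(D\sqrt n),\ \Delta/(6D)\}.
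\]
For $w\perp V$ with $\|w\|\le r$, put $u=\sqrt{1-\|w\|^2}\,u_0+w$. Let $Y^w$ be the image of $Y^\circ$ under a rigid motion that fixes $y_1$ and the directions in $V\cap u_0^\perp$, and sends $u_0$ to $u$. Since $\|u-u_0\|^2\le2r^2$, the Kullback--Leibler divergence between the laws of $X$ under $Y^w$ and $Y^\circ$ is at most $nmD^2r^2/\sigma^2\le m$.

For $0<\varepsilon<1$, choose at least $\varepsilon^{-(m-d)}$ such vectors $w$ that are $\varepsilon r$ apart. For two of them, the second vertex of one configuration is at distance at least $\Delta\varepsilon r$ from the second vertex of the other. It is at distance at least $\Delta/2$ from the remaining vertices. So an estimate with error below $\Delta\varepsilon r/2$ identifies $w$. By Fano's inequality, for any estimator this happens with average probability at most
\[
\frac{m+\log2}{(m-d)\log(1/\varepsilon)}\le\frac4{\log(1/\varepsilon)}.
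\]
This proves the minimax claim. AA is equivariant under rigid motions and the noise is rotation invariant. Hence $e_{\rm AA}$ has the same law for all $Y^w$, and $\Pr(e_{\rm AA}<\Delta\varepsilon r/2)\le4/\log(1/\varepsilon)$. As $r\asymp\min(\psi,1)$, this completes (a) and (b).

{\bf Part (c).} For a fit $F$ with $j$ archetypes, put $x=\|M-F\|/\sqrt{nm}$. By \eqref{id}, its value of $(\RSS-\|E\|^2)/(nm)$ is within $C\psi x$ of $x^2$. For $j\ge k$, the weights constructed above make $x\le\sqrt2\,\ell$ arbitrarily small. For $j<k$, Lemma \ref{ident} with a small fixed $h$ bounds $\ell$ away from zero, and \eqref{cancel} does the same for $x$. \hfill$\square$

\section{Proof of Theorem \ref{t3}}

Write $U\prec U'$ if $U\le n^\varepsilon U'$ w.h.p.\ for each $\varepsilon>0$, and $U=O_P(U')$ if $U/U'$ is bounded in probability. All bounds hold for all minimizers at once. Put
\[
s=m^{-1/2},\qquad h_1=n^{-1/(2+ak)},\qquad h_2=(m/n)^{1/v},\qquad h=\min(h_1,h_2),
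\]
\[
\omega=(nh^v)^{-1/2}=\max(h_1^{1+a/2},s).
\]
Then $h+s=n^{-\rho(\kappa)+o(1)}$, $h^{1+a/2}\le\omega$ and $\psi\prec\omega$.

For a random row $w$ of $\alpha^\circ$, for $g\ne j$ and $t\to0$, the Dirichlet marginals give
\[
\Pr(w_g\ge1-t)\asymp t^v,\qquad\Pr(w_j\le t)\asymp\Pr(w_j\le t,\ w_g\ge1/2)\asymp t^a.
\]
For deterministic $t\ge h$, the corresponding expected counts diverge. So the counts have these orders w.h.p.

{\bf Step 1: the size of $\ell$.} Let $\beta^\circ_g$ be uniform on the $h$-pure rows of type $g$, and put $B^\circ=\beta^\circ\alpha^\circ$. The rows of $B^\circ-I$ have $\ell_1$ norm at most $2h$. So those of $(B^\circ)^{-1}-I$ have $\ell_1$ norm at most $4h$. Hence every row $w$ with $\min_gw_g\ge4h$ is a mixture of the rows of $B^\circ$. The remaining $O(nh^a)$ rows of $M$ are fitted within $Dh$.

The conditional mean of $|\beta_g^\circ E|^2$ is $O(\omega^2)$. Therefore $\min\ell=O_P(\omega)$. For a minimizer $\hat F=\hat\alpha\hat\beta X$, Theorem \ref{t1} and \eqref{ls} give
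\begin{equation}\label{e1}
\hat\ell\prec\omega,\qquad\|M-\hat F\|/\sqrt{nm}=O_P(\omega).
\end{equation}
Apply Lemma \ref{ident} with a small fixed purity level, and then Lemma \ref{noise}(ii). After relabeling, $B=\hat\beta\alpha^\circ$ satisfies, w.h.p.,
\begin{equation}\label{e2}
B_{gg}\ge7/8,\qquad|\hat\beta_gE|\prec\omega,\qquad\|\hat\beta_g\|\prec\omega.
\end{equation}
Any other labeling has an error bounded away from zero.

{\bf Step 2: lower bounds.} If $\kappa<\kappa_0$, the number of $s$-pure rows of each type is of order $ns^v$. This exceeds $m$ by a positive power of $n$. By Lemma \ref{ball}, the error is at least $s\sqrt{\log n}/C-Ds\ge s$.

If $\kappa>\kappa_0$, then $\omega/h$ is at most a negative power of $n$. Let $S$ be the set of $n^{-\varepsilon}h$-pure rows of type $g$. By Markov's inequality, $|S|\prec n^{-\varepsilon v}\omega^{-2}$. By \eqref{e2},
\[
\sum_{i\in S}\hat\beta_{gi}\le|S|^{1/2}\|\hat\beta_g\|\prec n^{-\varepsilon v/2}.
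\]
So $1-B_{gg}\ge n^{-\varepsilon}h/2$ w.h.p. Consequently $|\hat\beta_gX-y_g|\ge\Delta n^{-\varepsilon}h/2-|\hat\beta_gE|$. For small $\varepsilon$ the last term is negligible.

{\bf Step 3: upper bound for $\kappa\ge\kappa_1$.} Let $b=B_{gj}\le1/8$ be the largest off-diagonal entry of $B$. The error is at most $kDb+\max_l|\hat\beta_lE|$, so it suffices to bound $b$. We claim that, for every probability vector $p$,
\begin{equation}\label{wedge}
w_g\ge1/2\ \text{ and }\ w_j\le b/8\quad\Longrightarrow\quad\|pB-w\|_\infty\ge b/8.
\end{equation}
Indeed, if $\|pB-w\|_\infty<1/8$, then $3/8\le(pB)_g\le p_g+b$. So $p_g\ge1/4$ and $(pB)_j\ge b/4$, which proves the claim.

The assumption on affine hulls gives $|(w-w')Y^\circ|\ge\Delta\|w-w'\|_\infty$ whenever the entries of $w$ and of $w'$ sum to one. Thus either $b\le8h_1$, or $b^2h_1^a\lesssim\hat\ell^2\prec\omega^2$. For $\kappa\ge\kappa_1$ we have $\omega^2\prec h_1^{2+a}$, so $b\prec h_1$.

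{\bf Step 4: upper bound for $\kappa<\kappa_1$.} Here $h=h_2$ and $\omega=s$ for large $n$. We compare the minimizer with another simplex in the same affine subspace. Fix a small $\varepsilon>0$ and put $t=n^\varepsilon(h+s)\to0$.

Let $\mathcal A$ be the affine hull of the fitted archetypes, and put $\tilde Y=(\alpha^\circ)^+\hat F$, where $^+$ is the pseudoinverse. The rows of $(\alpha^\circ)^+$ sum to one, so the rows $\tilde y_l$ lie in $\mathcal A$. The matrix $\alpha^{\circ\top}\alpha^\circ/n$ has a positive definite limit, so \eqref{e1} gives $|\tilde y_l-y_l|=O_P(s)$. Hence the $\tilde y_l$ form a uniformly nondegenerate affine basis of $\mathcal A$. We use barycentric coordinates in this basis.

By \eqref{e2}, the coordinates of the archetype $\hat\beta_lX$ differ from $B_l$ by $\prec s$. Uniformly in $i$ and $l$,
\[
\frac{|\langle E_i,\tilde y_l-\tilde y_1\rangle|}m\le\frac{|\langle E_i,y_l-y_1\rangle|}m+2|E_i|\max_{l'}|\tilde y_{l'}-y_{l'}|\prec s,
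\]
by Gaussian tail bounds. So the coordinates of the projection of $X_i$ onto $\mathcal A$ differ from $\alpha_i^\circ$ by $\prec s$. W.h.p., both differences are at most $t$ in every coordinate.

Consider the simplex of points of $\mathcal A$ with all coordinates at least $t$. Its vertices are within $O_P(s)$ of points $wY^\circ$ with $\min_lw_l\ge t$. Each type has $\gtrsim nt^v\ge n^{\varepsilon v}m$ rows that are $t$-pure. By Lemma \ref{ball}(i), the hull of the data contains balls of radius $\gtrsim s\sqrt{\log n}$ about those points. So this simplex is feasible w.h.p.

The residuals orthogonal to $\mathcal A$ are the same for both simplices. It remains to compare the sums of squared $|\cdot|$-residuals within $\mathcal A$. For the new simplex, the residual is zero if $\min_l\alpha^\circ_{il}\ge2t$ and $O(t)$ otherwise. Its sum is therefore $\lesssim nt^{2+a}$.

For the minimizer, suppose $b\ge32t$. By \eqref{wedge}, each of the $\gtrsim nt^a$ rows with $\alpha^\circ_{ig}\ge1/2$ and $\alpha^\circ_{ij}\le t$ has a residual $\gtrsim b/8-2t\ge b/16$. Optimality forces $b^2t^a\lesssim t^{2+a}$. So $b\lesssim t$ in all cases, and $b\prec h+s$ because $\varepsilon$ was arbitrary. \hfill$\square$

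\section{Proof of Theorems \ref{t4} and \ref{t5} and Proposition \ref{p1}}

\noindent Proof of {\it the upper bound in Theorem \ref{t4}(a), and of Theorem \ref{t5}(a)}.

Let $\beta^\circ$ and $\theta^\circ$ average the pure rows and the pure columns of each type. They are feasible in both problems. Suppose that $\|\beta E\theta\|_\infty\le\zeta$ for all feasible weights, and put $\delta=\zeta+\delta_*$.

Compare a minimizer $\hat F=\hat\alpha\hat Z\hat\gamma$ with $\alpha^\circ(\beta^\circ X\theta^\circ)\gamma^\circ$. By \eqref{ls}, $\|M-\hat F\|\lesssim\delta\sqrt{nm}$. Multiplying by $\beta^\circ$ and $\theta^\circ$ gives
\[
\|Z^\circ-A\hat ZG\|_\infty\lesssim\delta,\qquad A=\beta^\circ\hat\alpha,\quad G=\hat\gamma\theta^\circ.
\]
Also $\|\hat Z-BZ^\circ H\|_\infty\le\zeta$, where $B=\hat\beta\alpha^\circ$ and $H=\gamma^\circ\hat\theta$. By Lemma \ref{rigid}, $AB$ and $HG$ are within $C\delta$ of permutation matrices.

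Each column of $B$ then has an entry of at least $1-C\delta$. For small $\delta$ these entries lie in different rows, so $B$ is within $C\delta$ of a permutation matrix. The same holds for $H$. Hence $\err(\hat Z)\lesssim\delta$. If $\delta$ is not small, this follows from $\err(\hat Z)\le2\|Z^\circ\|_\infty+\zeta$.

For biAA, take $\zeta=\|E\|_\infty\lesssim\sigma\sqrt{\log(nm)}$. For capped biAA, take $\zeta=\|E\|_{\op}/(\pi\sqrt{nm})\lesssim\delta_*$. \hfill$\square$

\bigskip
\noindent Proof of {\it the lower bound in Theorem \ref{t4}(a)}.

We use the following fact. Suppose that, for every sign vector $\epsilon\in\{\pm1\}^c$, a set contains a point $x$ with $\epsilon_jx_j\ge R$ for all $j$. Comparing support functions shows that its convex hull contains $[-R,R]^c$.

By symmetry assume $n\ge m$. Let $\theta$ select one pure column of each type. The pure rows of type $g$ in $X\theta$ are independent $N(Z^\circ_g,\sigma^2I_c)$ vectors. For $R=\sigma\sqrt{\log n/(2c)}$, each sign region about $Z^\circ_g$ has probability $\gtrsim n^{-1/2}$. So w.h.p.\ all regions are occupied, and every core with $\err(Z)\le R$ is feasible.

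Suppose an optimal core has error below $R$. Dilate its rows about their mean, or, if they all coincide, move one of them along a ray. The convex hull of the rows only grows, so the best attainable RSS does not increase. The error varies continuously and tends to infinity. When it equals $R$, the core is feasible and therefore optimal. Thus $e_{\rm bi}\ge R$. \hfill$\square$

\bigskip
\noindent Proof of {\it Theorem \ref{t4}(b)}.

The set $\mathcal F$ is closed and contains $M$ and all biAA fits. Its members have rank at most $r=\min(k,c)$. Let $\hat F$ be a nearest point of $\mathcal F$ to $X$. We show that w.h.p.\ it is a biAA fit of the required form.

By \eqref{ls}, $\|\hat F-M\|\lesssim\sqrt n+\sqrt m$. The pure rows and columns show that the $r$-th singular value of $M$ is $\gtrsim\sqrt{nm}$. Hence $\|\hat F^+\|_{\op}\lesssim1/\sqrt{nm}$.

Replacing a row of $\hat F$ by a point in the affine hull of its rows does not leave $\mathcal F$. So $\hat F_i$ is at least as close to $X_i$ as the mean row of $\hat F$ is. That mean row has norm at most $\|\hat F\|/\sqrt n\lesssim\sqrt m$. Also $\max_i\|X_i\|\lesssim\sqrt m$, because $\log n\le m$. Thus all rows of $\hat F$ have norm $\lesssim\sqrt m$. Likewise, all columns have norm $\lesssim\sqrt n$. The identity $\hat F=\hat F\hat F^+\hat F$ now gives $\|\hat F\|_\infty\le C$.

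The rows of $\hat F$ have affine dimension $q-1$, with $q\le\min(k,c+1)$. Let the matrix $S$ select $q$ rows that span a simplex of maximal volume. By Cramer's rule, every row has barycentric coordinates $w$ with $w_g\ge-1$. Put $\alpha_{ig}=(w_g+1)/(q+1)$ and $U=(q+1)I-\mathbf1\mathbf1^\top$. Then $\alpha$ is row-stochastic and $\hat F=\alpha US\hat F$.

In the same way, $\hat F=\hat FS'U'\gamma$ using at most $\min(c,k+1)$ columns. Hence $\hat F=\alpha Z\gamma$, where $Z=US\hat FS'U'$ has entries bounded by a constant $R$. We may pad $Z$ by repeating rows and columns.

The rows in $I$, restricted to $J$, are independent Gaussian vectors with bounded means and fixed variance. By the fact on sign regions, their hull contains $[-R,R]^c$ w.h.p. So $Z=\beta X\theta$ with the stated supports. For the smaller core, use a subset of $J$. \hfill$\square$

\bigskip
\noindent Proof of {\it Theorem \ref{t5}(b)}.

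Assume $n\ge m$, and write $\hat\theta_h$ for a column of $\hat\theta$. Apply Theorem \ref{t1} and Lemma \ref{ident} to $X$ and to $X^\top$, as in the proof of Theorem \ref{t2}(b). The matrices $\hat\beta\alpha^\circ$ and $\gamma^\circ\hat\theta$ are within $C\psi_*$ of permutation matrices, and
\[
\|\hat\beta_gE\|\lesssim\psi_*\sqrt m,\qquad\|E\hat\theta_h\|\lesssim\sigma\sqrt{n/m}.
\]
Lemma \ref{noise}(ii) for $E^\top$ gives $\|\hat\theta_h\|\lesssim1/\sqrt m$. Hence $\|\hat\beta E\hat\theta\|_\infty\lesssim\psi_*$ by Cauchy--Schwarz. Since $\hat\beta X\hat\theta=(\hat\beta\alpha^\circ)Z^\circ(\gamma^\circ\hat\theta)+\hat\beta E\hat\theta$, the claim follows. \hfill$\square$

\bigskip
\noindent Proof of {\it Theorem \ref{t5}(c)}.

We use moment matching, as in \cite{WY}. Assume $n\ge m$, and put $r=\lceil\log n\rceil$ and $t=1/(4r^2)$. Let $x_j=(1-\cos(j\pi_0/r))/2$ for $j=0,\dots,r$, where $\pi_0=\arccos(-1)$. Let $b_j$ be the Lagrange weights that extrapolate polynomials of degree at most $r$ from these nodes to $-t$.

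The weights sum to one, alternate in sign, and satisfy $b_0\ge1$. Applying them to the Chebyshev polynomial $T_r(1-2x)$ gives $\sum_j|b_j|=T_r(1+2t)\le\cosh1$. The measures
\[
\sum_{b_j>0}b_j\delta_{x_j}\qquad\text{and}\qquad\delta_{-t}+\sum_{b_j<0}|b_j|\delta_{x_j}
\]
thus have the same mass, which is below $4/3$. Normalize them to probability laws $G_0$ and $G_1$. These have the same first $r$ moments, and atoms of mass at least $3/4$ at $0$ and at $-t$, respectively. Expanding in Hermite polynomials, the $L^1$ distance between $G_0*N(0,1)$ and $G_1*N(0,1)$ is at most $(\sum_{j>r}4/j!)^{1/2}=o(1/n)$.

Keep $\gamma^\circ$ fixed, and put
\[
\lambda=\frac{\sigma}{\|(Z_2^\circ-Z_1^\circ)\gamma^\circ\|}\asymp\delta_*,\qquad z(x)=Z_1^\circ+\lambda x(Z_2^\circ-Z_1^\circ).
\]
Under hypothesis 0, the core is $Z^\circ$. Under hypothesis 1, its first row is replaced by $z(-t)$. Under both, half of the rows of $M$ are pure and shared equally among types $2,\dots,k$. The others are $z(x)\gamma^\circ$, with $x$ drawn independently from $G_0$ or $G_1$. Both constructions satisfy the biarchetype model w.h.p.

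Each random row is equivalent to one observation of $x+N(0,1)$. So the two laws of $X$ are $o(1)$ apart in total variation. Up to relabeling, the two cores are at distance $\asymp\lambda t$. Under one hypothesis, any estimator therefore has error $\gtrsim\lambda t$ with probability at least $1/2-o(1)$. Averaging over the random memberships gives a fixed design with this property. \hfill$\square$

\bigskip
\noindent Proof of {\it Proposition \ref{p1}}.

The centered signal has rank at most $k-1$. So the centered data, projected onto $T^\perp$, have spectral norm at most $\|E\|_{\op}$. The centered signal, projected onto $T^\perp$, then has spectral norm at most $2\|E\|_{\op}$. Taking differences of averages of pure rows shows that each $y_g-y_j$ is within $C\delta_*$ of $T$ in the norm $|\cdot|$.

For each $g$, some unit vector $u$ has $\langle u,y_g-y_j\rangle\ge\Delta\sqrt m$ for all $j\ne g$. Project it onto $T$ and round it to the net. The resulting vector, again called $u$, satisfies the same inequalities with $\Delta/2$ in place of $\Delta$.

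Let $b$ be the weight vector produced by $u$, and let $b^\circ$ be uniform on $\lceil\pi n\rceil$ pure rows of type $g$. Since $\langle bX,u\rangle\ge\langle b^\circ X,u\rangle$,
\[
\tfrac12\Delta\sqrt m\,\big(1-(b\alpha^\circ)_g\big)\le\langle(b-b^\circ)E,u\rangle\le2\|E\|_{\op}/\sqrt{\pi n}.
\]
Hence $(b\alpha^\circ)_g\ge1-C\delta_*$. Moreover, every candidate weight vector has $|bE|\lesssim\delta_*$. So some $k$-tuple, together with $\alpha^\circ$, gives a fit within $C\delta_*\sqrt{nm}$ of $M$. By \eqref{ls}, so does the output, and therefore its $\ell$ is $\lesssim\delta_*$. Lemma \ref{ident} shows that $\beta\alpha^\circ$ is within $C\delta_*$ of a permutation matrix and that $\err(\beta)\lesssim\delta_*$.

By \eqref{id}, the RSS of the output is at most $\|E\|^2+C\sigma^2(n+m)$, while every RSS is at least $\|E\|^2-2k\|E\|_{\op}^2$. The claim about pairs with a smaller RSS follows from Theorem \ref{t1} with $\xi=C\delta_*$ and Lemma \ref{ident}.

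In the biarchetype model, $\gamma^\circ\theta$ is likewise within $C\delta_*$ of a permutation matrix. Finally, $\|\beta E\theta\|_\infty\le\|E\|_{\op}/(\pi\sqrt{nm})\lesssim\delta_*$, so $\err(\beta X\theta)\lesssim\delta_*$. \hfill$\square$

\end{document}
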